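\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tc}{\tau_{co}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\rel}{\ \mathrm{rel}\ }
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}

\title[Separable topologies on homeomorphism groups]{The separable group topologies on the homeomorphism group of a compact manifold are governed by pseudo-isotopies of its boundary}
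\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S05, 22A05, 57N37}

\begin{document}

\begin{abstract}
We determine every separable group topology on the homeomorphism group of a compact connected topological manifold of dimension $2$ or at least $5$. The Hausdorff ones correspond bijectively to pairs consisting of a labelling of the boundary components by three symbols and an invariant group topology on a countable group of isotopy classes of pseudo-isotopies of the boundary. A classification conjectured by de la Nuez Gonz\'alez therefore fails for each such manifold with non-empty boundary. For example, the homeomorphism group of a ball of dimension at least $5$ has exactly four separable Hausdorff group topologies, while that of a compact surface with boundary has $2^{2^{\aleph_0}}$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

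This paper is about the following set.

\begin{definition}
For a group $G$, let $\Sep(G)$ be the set of separable Hausdorff group topologies on $G$, ordered by inclusion.
\end{definition}

Let $M$ be a compact connected topological manifold, possibly with boundary. Write $\HH(M)$ for its homeomorphism group, $\tc$ for the compact-open topology and $\HH_0(M)$ for the identity component. Throughout, $\GG$ is a group with $\HH_0(M)\le\GG\le\HH(M)$.

Kallman \cite{Kal} showed that $\tc$ is the only Polish group topology on $\HH(M)$. Mann \cite{Man}, extending work of Rosendal--Solecki \cite{RSo} and Rosendal \cite{Ros}, proved that every homomorphism from $\HH_0(M)$ to a separable group is continuous. Since $\HH_0(M)$ is open in the separable group $(\GG,\tc)$, her theorem has this consequence.

\begin{fact}\label{f:mann}
A group topology on $\GG$ is separable if and only if it is contained in $\tc$.
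\end{fact}

Thus $\Sep(\GG)$ has one element exactly when $\tc$ is a minimal Hausdorff group topology. Dikranjan and Megrelishvili \cite[Question 4.28]{DM} asked for which manifolds this happens. We ask for more.

\begin{question}\label{q:main}
What is $\Sep(\GG)$?
\end{question}

The set $\Sep(\HH(M))$ has one element when $\dim M=1$, by Gartside and Glyn \cite{GG}. The same holds when $M$ is closed, smoothable and of dimension other than $3$ and $4$, by de la Nuez Gonz\'alez \cite{dlN}. If $\dim M\ge2$ and $\partial M\ne\emptyset$ there is a second element, the topology $\tau^{\partial}$ of uniform convergence on compact subsets of $\Int M$ (Gamarnik \cite{Gam}, Chang and Gartside \cite{CG}). Removing only an invariant union $\mathcal X$ of boundary components gives, in the same way, a topology $\tau^{\mathcal X}$. Conjecture 1 of \cite{dlN} predicts that for smooth $M$ of dimension other than $3$ and $4$ there are no further Hausdorff group topologies below $\tc$.

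We answer Question \ref{q:main} in those dimensions, for all compact topological manifolds, and the answer is not the predicted one. A topology may keep track of the boundary while ignoring a thin collar next to it. It may also remember the isotopy class of the homeomorphism that is hidden in that collar.

To state the result, let $N=\partial M$ have components $N_1,\dots,N_r$, and fix a collar $N\times[0,2]\subseteq M$ with $N\times\{0\}=N$ \cite{Bro}. Let $P_i$ be the group of \emph{pseudo-isotopies} of $N_i$, that is, of homeomorphisms of $N_i\times[0,1]$ that fix $N_i\times\{1\}$ pointwise. Let $P_i^\partial$ be the subgroup that also fixes $N_i\times\{0\}$ pointwise, and put $P=\prod_iP_i$. For $0<t\le1$, rescaling $[0,1]$ linearly to $[0,t]$ and extending by the identity defines an embedding $\iota_t:P\to\HH(M)$.

A \emph{labelling} $\lambda$ declares each $N_i$ to be \emph{tight}, \emph{loose} or \emph{free}, in a way that is invariant under $\GG$. Let $Q_i$ be $\{1\}$, $P_i^\partial$ or $P_i$ in these three cases respectively, and set
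\[
Q_\lambda=\Big\{q\in\prod_iQ_i \;\Big|\; \iota_1(q)\in\GG\Big\},\qquad D_\lambda=\pi_0(Q_\lambda).
\]
The group $D_\lambda$ is countable. An element $g\in\GG$ acts on it through conjugation by the homeomorphism $\hat g=g|_N\times\id$ of $N\times[0,1]$. For $A\subseteq D_\lambda$, let $Q_\lambda[A]$ be the set of $q\in Q_\lambda$ whose class $[q]$ lies in $A$. Finally, fix a metric on $M$ and let $\VV_\delta$ be the set of homeomorphisms that move every point by less than $\delta$.

\begin{thmx}\label{t:main}
Assume that $\dim M=2$ or $\dim M\ge5$. Let $\lambda$ be a labelling and $\sigma$ a $\GG$-invariant group topology on $D_\lambda$, not necessarily Hausdorff. Then the sets
\[
\VV_\delta\cdot\iota_t(Q_\lambda[A]),\qquad \delta,t>0\text{ small},\quad A\text{ a $\sigma$-neighbourhood of }1,
\]
form a base at the identity for a topology $\tau_{\lambda,\sigma}\in\Sep(\GG)$. The map $(\lambda,\sigma)\mapsto\tau_{\lambda,\sigma}$ is a bijection from the set of all such pairs onto $\Sep(\GG)$.
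\end{thmx}

The topologies $\tau^{\mathcal X}$ are those with no loose component and with $\sigma$ indiscrete. For a new example, take a disc with loose boundary. Then $D_\lambda=\Z$, and a sequence of $k_j$-fold twists supported in shrinking collars tends to the identity exactly when $k_j\to0$ in $\sigma$. Here $\sigma$ can be any group topology on $\Z$, for instance a $p$-adic one.

The first step of the proof is also valid in dimension $4$.

\begin{thmx}\label{t:least}
If $\dim M\neq3$, then $\tau^\partial$ is the least element of $\Sep(\GG)$.
\end{thmx}

Separability is needed here, since in dimension at least $2$ the group $\HH(M)$ has no least Hausdorff group topology \cite{CG}. For closed smoothable $M$ of dimension other than $3$ and $4$, Theorem \ref{t:least} is the result of \cite{dlN}. We give a different proof, because we also need the argument inside a collar, where invariance under conjugation is largely unavailable.

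\begin{corx}\label{c:count}
Let $n=\dim M\ge2$.
\begin{enumerate}[(i)]
\item If $\partial M\ne\emptyset$, then some element of $\Sep(\GG)$ is not of the form $\tau^{\mathcal X}$.
\item If $M$ is a surface with non-empty boundary, then $|\Sep(\GG)|=2^{2^{\aleph_0}}$.
\item If $M$ is a ball and $n\ge5$, then $\Sep(\GG)$ is a chain with four elements.
\item If $n\notin\{3,4\}$ and $\GG=\HH_0(M)$, then $\Sep(\GG)$ is finite when all the groups $D_\lambda$ are finite, and has $2^{2^{\aleph_0}}$ elements otherwise.
\end{enumerate}
\end{corx}

The non-Hausdorff topologies can be listed as well. For a $\GG$-invariant union $L$ of boundary components, let $K_L\trianglelefteq\GG$ be the pointwise stabilizer of $L$. For $A\subseteq\pi_0(K_L)$, let $K_L[A]$ be the preimage of $A$ in $K_L$.

\begin{thmx}\label{t:nonH}
Assume that $\dim M\ge2$ and $\dim M\ne4$. The separable non-Hausdorff group topologies on $\GG$ correspond bijectively to the pairs $(L,\sigma)$, where $L$ is as above and $\sigma$ is a group topology on $\pi_0(K_L)$ invariant under conjugation by $\GG$. The topology attached to $(L,\sigma)$ has the sets $\VV_\delta\cdot K_L[A]$ as a base at the identity, where $A$ ranges over the $\sigma$-neighbourhoods of $1$.
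\end{thmx}

Together, Theorems \ref{t:main} and \ref{t:nonH} describe the topology induced on $\GG$ by an arbitrary homomorphism to a separable group. We do not obtain a classification of $\Sep(\GG)$ in dimensions $3$ and $4$, and we do not treat non-compact manifolds.

\subsection*{Outline of the paper}
Section \ref{s:prelim} collects notation and classical facts. Section \ref{s:collapse} proves a local statement: if homeomorphisms supported near enough long arcs are close to the identity, then all homeomorphisms supported in a cube are. Section \ref{s:interior} deduces Theorem \ref{t:least}. In Section \ref{s:construction} we construct the topologies $\tau_{\lambda,\sigma}$ and give a criterion for recognizing them. Section \ref{s:collar} shows that an arbitrary topology has only three possible behaviours near each boundary component. The remaining results are assembled in Section \ref{s:proofs}, and Section \ref{s:questions} contains some questions.

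Two ideas are taken from Sections 4 and 5 of \cite{dlN}. One is to produce long negligible sets by conjugating elements of small support. The other is to chain together many short arcs and then unknot the result. Cutting a flow into thin parallel strips and squeezing them is inspired by the work of Jerrard and Maor on vanishing geodesic distance \cite{JM}. Covers with boundedly many colours are used in a similar way in \cite{Man}.

\section{Preliminaries}\label{s:prelim}

\subsection*{Generalities}
We write $[a,b]=aba^{-1}b^{-1}$, and $K^0$ for the path component of the identity in a group $K$ of homeomorphisms. Paths of homeomorphisms are always continuous for $\tc$. If $U$ is open in a manifold, $\HH_c(U)$ is the group of homeomorphisms supported in a compact subset of $U$. When $U\cong\R^m$, each of them is isotopic to the identity by Alexander's trick. The group of homeomorphisms of $X$ fixing $Y$ pointwise is $\HH(X\rel Y)$.

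The letter $\tau$ always denotes a group topology on $\GG$ contained in $\tc$, and $\NN(\tau)$ is its set of symmetric neighbourhoods of the identity. Each $V\in\NN(\tau)$ contains some $\VV_\delta$. The number $\delta$ is always taken so small that $\VV_\delta\subseteq\HH_0(M)$, which is possible by Fact \ref{f:EK} below.

\begin{definition}
We say that $\tau$ \emph{controls} a compact set $C\subseteq M$ if for every $\epsilon>0$ there is $V\in\NN(\tau)$ whose elements move each point of $C$ by less than $\epsilon$.
\end{definition}

If $\tau$ controls $C$, then it controls $g(C)$ for every $g\in\GG$.

\begin{observation}\label{o:uncontrolled}
If $\tau$ does not control $C$, then there are $x_0\in C$ and a neighbourhood $\Omega$ of $x_0$ with the following property. For every $V\in\NN(\tau)$ and every neighbourhood $B$ of $x_0$, some $g\in V$ satisfies $g(B)\not\subseteq\overline\Omega$.
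\end{observation}

\begin{proof}
Suppose not, and let $\epsilon>0$. Each $x\in C$ then has a neighbourhood $B_x$ that all elements of some $V_x$ map into the closed $\epsilon/3$-ball about $x$. Cover $C$ by finitely many $B_x$ and intersect the corresponding $V_x$.
\end{proof}

The next observation is standard; compare \cite{Kal}.

\begin{observation}\label{o:meet}
If $\tau$ is Hausdorff and $B\subseteq\Int M$ is open and non-empty, then $g(B)\cap B\ne\emptyset$ for all $g$ in some $V\in\NN(\tau)$.
\end{observation}

\begin{proof}
Choose non-commuting $a,b$ supported in a ball inside $B$. The set of $g$ with $[gag^{-1},b]\ne1$ is open and contains $1$, and each such $g$ satisfies $g(B)\cap B\neq\emptyset$.
\end{proof}

\subsection*{Deformations of homeomorphisms}
We use three consequences of the deformation theorem of Edwards and Kirby \cite[Theorem 5.1 and Corollaries 1.1, 1.3]{EK}; see also \cite{Cer}.

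\begin{fact}\label{f:EK}
\begin{enumerate}[(1)]
\item If $X$ is a compact manifold and $Y$ is a union of boundary components, then $\HH(X\rel Y)$ is locally contractible.
\item Let $C\subseteq M$ be compact and let $C'$ be a compact neighbourhood of $C$. For every $\delta>0$ there is $\epsilon>0$ such that any $g\in\HH(M)$ moving the points of $C'$ by less than $\epsilon$ agrees on $C$ with some $s\in\VV_\delta$ supported in $C'$.
\item Let $X$ be a manifold without boundary, with an open cover. Every compactly supported isotopy of $X$ starting at the identity is a finite product of such isotopies, each supported in a compact subset of a member of the cover.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{And}, \cite{Fis}, together with Fact \ref{f:EK}(3)]\label{f:simple}
The group $\HH_c(\R^m)$ is perfect for $m\geq1$. If $X$ is a compact connected manifold, then every non-trivial subgroup of $\HH(X)$ normalized by $\HH_0(X)$ contains all elements that are isotopic to the identity with compact support in $\Int X$.
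\end{fact}

\subsection*{Collars}
For $p\in P$, let $\partial p\in\HH(N)$ be the restriction of $p$ to $N\times\{0\}$. Define $p_v\in P$, for $0<v\le1$, by $\iota_1(p_v)=\iota_v(p)$. Then $v\mapsto p_v$ is a path with $\partial p_v=\partial p$, and $\iota_{tv}(p)=\iota_t(p_v)$. For $h\in\HH(N)$ we write $\hat h=h\times\id$. Homeomorphisms of $N_i$ are extended to $N$ by the identity.

If $(h_v)$ is a path in $\HH(N)$ with $h_1=\id$, its \emph{trace} $(x,v)\mapsto(h_v(x),v)$ is an element of $P^0$ with boundary value $h_0$. So every $h\in\HH_0(N)$ extends to an element of $\HH_0(M)$. By Fact \ref{f:EK}(1), the extension can be taken close to the identity if $h$ is.

\begin{observation}\label{o:product}
For $g\in\HH(M)$ there is a path $(g_u)_{u\in[0,1]}$ with $g_0=g$ and $g_u=g|_N\times\id$ on $N\times[0,u]$. In particular,
\[
g_u\,\iota_t(p)\,g_u^{-1}=\iota_t(\hat gp\hat g^{-1})\qquad\text{for }p\in P\text{ and }t\le u.
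\]
\end{observation}

\begin{proof}
Let $c_u:M\to M$ be the embedding that compresses $N\times[0,2]$ affinely onto $N\times[u,2]$ and is the identity elsewhere. Put $g_u=c_ugc_u^{-1}$ on $c_u(M)$, and $g_u=g|_N\times\id$ on $N\times[0,u]$.
\end{proof}

\subsection*{Boxes and arcs}
A \emph{box} in $\R^m$ is a product of non-degenerate compact intervals. A path \emph{crosses} a box $T$ \emph{in direction} $j$ if it lies in $T$ and joins the two faces orthogonal to the $j$-th axis. The $2m$ boxes
\[
S_j^\pm=\{x\in[-1,1]^m\mid\pm x_j\ge1/2\}
\]
are called \emph{slabs}. To cross $S_j^\pm$ means to cross it in direction $j$.

\begin{observation}\label{o:slab}
Let $\R^m$ be a chart in a manifold.
\begin{enumerate}[(1)]
\item A path that starts in $(-\frac12,\frac12)^m$ and ends outside the chart has a subpath that crosses a slab.
\item Given a slab $S$, a box $T$ and a direction $j$, there is $h_S\in\HH_c(\R^m)$ that sends paths crossing $S$ to paths crossing $T$ in direction $j$.
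\end{enumerate}
\end{observation}

\begin{proof}
For (1), stop the path when it first meets $\partial[-1,1]^m$, say in the face $x_k=1$. Keep the part after its last visit to $\{x_k=1/2\}$. For (2), take an orientation-preserving affine map from $S$ onto $T$ that matches the two pairs of faces, and extend it with compact support.
\end{proof}

The following is the Schoenflies theorem for $n=2$, and Zeeman's unknotting theorem \cite{Zee} for $n\ge4$.

\begin{fact}\label{f:unknot}
Let $B\subseteq\R^n$ be a box, with $n=2$ or $n\ge4$. Let $\beta,\beta'$ be simple polygonal arcs in $B$ that have the same endpoints and meet $\partial B$ exactly in these endpoints. Then some element of $\HH(B\rel\partial B)$ maps $\beta$ onto $\beta'$.
\end{fact}

\section{Negligible arcs make the whole cube negligible}\label{s:collapse}

In this section $O=(-1,1)^n$, with the Euclidean metric.

\begin{definition}
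A \emph{gauge} is a non-empty family $\NN$ of symmetric subsets of $\HH_c(O)$ such that:
\begin{enumerate}[(a)]
\item for all $V,V'\in\NN$ there is $W\in\NN$ with $W^2\subseteq V\cap V'$;
\item for each $V\in\NN$ there is $\delta(V)>0$ such that $V$ contains all elements that move every point by less than $\delta(V)$.
\end{enumerate}
An open set $U\subseteq O$ is \emph{$V$-negligible} if $\HH_c(U)\subseteq V$.
\end{definition}

No invariance under conjugation is required. Note that open sets of diameter less than $\delta(V)$ are $V$-negligible.

\begin{proposition}\label{p:collapse}
Let $n\ne3$ and let $\NN$ be a gauge. Suppose that for every $V\in\NN$, every box $T\subseteq O$ and every direction $j$, some $V$-negligible open set contains a path crossing $T$ in direction $j$. Then every member of $\NN$ equals $\HH_c(O)$.
\end{proposition}

For $n=1$ this is immediate. Assume from now on that $n\ge2$ and that the hypotheses of the proposition hold.

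\begin{lemma}\label{l:segment}
For every $V\in\NN$, each compact segment $\alpha\subseteq O$ parallel to an axis has a $V$-negligible neighbourhood.
\end{lemma}

\begin{proof}
Say $\alpha=[a,b]\times\{y\}$. Choose $W\in\NN$ with $W^7\subseteq V$. Choose $a=a_0<\dots<a_l=b$ and a closed cube $Y$ centred at $y$ so that the boxes $B_k=[a_{k-1},a_k]\times Y$ lie in $O$ and have diameter less than $\delta(W)$. Put $x_k=(a_k,y)$. Now that $l$ is fixed, choose $W'\in\NN$ with $(W')^{3l}\subseteq W$.

For small $\eta>0$ the box
\[
T_k=[a_{k-1}+\eta,a_k-\eta]\times\big(y+[-\eta,\eta]^{n-1}\big)
\]
lies in the interior of $B_k$. Some $W'$-negligible open set contains a path crossing $T_k$ in the first direction. Since $T_k$ is convex, we may take this path to be a simple polygonal arc that meets the two end faces of $T_k$ only in its endpoints. Join these endpoints to $x_{k-1}$ and $x_k$ by straight segments. If $\eta$ is small enough, the segments are shorter than $\delta(W')$, so they too have $W'$-negligible neighbourhoods.

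Concatenation gives a simple polygonal arc $\beta$ from $x_0$ to $x_l$. It consists of $3l$ consecutive subarcs, each with a $W'$-negligible neighbourhood. The arc $\beta\cap B_k$ meets $\partial B_k$ exactly in $x_{k-1}$ and $x_k$. Applying Fact \ref{f:unknot} in each $B_k$, we obtain $s\in\HH_c(O)$ with $s(\beta)=\alpha$ that preserves every $B_k$ and is the identity outside them. In particular $s\in W$.

It follows that $\alpha$ is a union of consecutive segments $\alpha_1,\dots,\alpha_{3l}$, where $\alpha_1\subseteq B_1$ and each $\alpha_k$ has an open neighbourhood $U_k$ with $\HH_c(U_k)\subseteq sW's^{-1}$. For $k\ge2$, choose $h_k\in\HH_c(U_k)$ mapping the segment $\alpha_1\cup\dots\cup\alpha_k$ onto $\alpha_1\cup\dots\cup\alpha_{k-1}$. Then
\[
h=h_2h_3\cdots h_{3l}\in s(W')^{3l}s^{-1}\subseteq W^3,\qquad h(\alpha)=\alpha_1.
\]
So $\alpha$ has a neighbourhood $U$ such that $h(U)$ has diameter less than $\delta(W)$. We conclude that $\HH_c(U)=h^{-1}\HH_c(h(U))h\subseteq W^7$.
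\end{proof}

\begin{lemma}\label{l:flow}
Let $\xi$ be a smooth compactly supported vector field on $O$ that is everywhere parallel to one axis. Then its time-one map $k$ belongs to every $V\in\NN$.
\end{lemma}

\begin{proof}
Write points as $(x,y)\in\R\times\R^{n-1}$. We may assume that $\xi$ is parallel to the $x$-axis and supported in $[a,b]\times C$, with $C\subseteq(-1,1)^{n-1}$ compact. Put $c=2^{n-1}$ and choose $W\in\NN$ with $W^{3c}\subseteq V$.

For $\eta>0$ and $z\in\eta\Z^{n-1}$ consider the cubes
\[
Y_z=z+(-\tfrac23\eta,\tfrac23\eta)^{n-1}\ \subseteq\ Y_z'=z+(-\eta,\eta)^{n-1}.
\]
The $Y_z$ cover $\R^{n-1}$; let $(\psi_z)$ be a subordinate smooth partition of unity. Let $F$ be the finite set of $z$ for which $Y_z$ meets $C$. Take $\eta$ so small that for $z\in F$ the cube $Y'_z$ lies in $(-1,1)^{n-1}$ and has diameter less than $\delta(W)$.

The functions $\psi_z(y)$ are constant along the flow lines of $\xi$, so the fields $\psi_z\xi$ commute. Hence $k=\prod_{z\in F}k_z$, where the commuting factors $k_z$ are the time-one maps of these fields. The factor $k_z$ is supported in $[a,b]\times\overline{Y_z}$.

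Choose $W'\in\NN$ with $(W')^{|F|}\subseteq W$. By Lemma \ref{l:segment}, each segment $[a,b]\times\{z\}$ with $z\in F$ has a $W'$-negligible neighbourhood $U_z$. Split $F$ into $c$ classes according to $z/\eta$ modulo $2$, and let $F'$ be one of them. The cubes $Y_z'$ with $z\in F'$ are pairwise disjoint. Contracting them towards their centres, with a cut-off in $x$, gives $s\in\HH_c(O)$ such that:
\begin{itemize}
\item $s$ preserves the coordinate $x$;
\item $s$ preserves each set $(-1,1)\times Y_z'$, $z\in F'$, and is the identity outside these sets;
\item $s([a,b]\times\overline{Y_z})\subseteq U_z$ for $z\in F'$.
\end{itemize}
Then $s\in W$, and $sk_zs^{-1}\in W'$ for $z\in F'$. So $\prod_{z\in F'}k_z\in s^{-1}Ws\subseteq W^3$. Multiplying over the $c$ classes gives $k\in W^{3c}\subseteq V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:collapse}]
Let $f\in\HH_c(O)$ be supported in $C=[-\rho,\rho]^n$, where $\rho<1$. Given $V\in\NN$, choose $W$ with $W^{2n+1}\subseteq V$. Let $\chi$ be a smooth function with compact support in $O$ that equals $1$ on $C$. For $R>0$, let $k$ be the product of the time-one maps of the $n$ fields $-R\chi x_j\,\partial/\partial x_j$. Then $k(C)=e^{-R}C$, and $k\in W^n$ by Lemma \ref{l:flow}, whatever the value of $R$. For large $R$ we have $kfk^{-1}\in W$, and so $f\in W^{2n+1}$.
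\end{proof}

\section{Hausdorff topologies control the interior}\label{s:interior}

\begin{proof}[Proof of Theorem \ref{t:least}]
By Arens' theorem \cite{Are}, $\tau^\partial$ is a group topology, and it clearly lies in $\Sep(\GG)$. By Fact \ref{f:mann}, it remains to show that a Hausdorff $\tau\subseteq\tc$ controls every compact subset of $\Int M$. Suppose it does not. Take $x_0\in\Int M$ and $\Omega$ from Observation \ref{o:uncontrolled}, and a chart $\R^n\subseteq\Omega\cap\Int M$ centred at $x_0$.

Let $W\in\NN(\tau)$. Choose an open ball $B\subseteq(-\frac12,\frac12)^n$ about $x_0$ so small that $\HH_c(B)\subseteq W$. By Observations \ref{o:uncontrolled} and \ref{o:meet}, there is $g\in W$ such that $U=g(B)$ meets $B$ and is not contained in $\Omega$. Then $\HH_c(U)\subseteq W^3$. Since $U$ is connected, it contains a path crossing a slab, by Observation \ref{o:slab}(1).

The sets $V\cap\HH_c(O)$, for $V\in\NN(\tau)$, form a gauge on $O=(-1,1)^n$. Given $V$, a box $T\subseteq O$ and a direction $j$, take the $2n$ maps $h_S$ of Observation \ref{o:slab}(2). Choose $W$ with $h_SW^3h_S^{-1}\subseteq V$ for all $S$, and let $U$ be as above. For a suitable $S$, the set $h_S(U)\cap O$ is $V$-negligible and contains a path crossing $T$ in direction $j$. By Proposition \ref{p:collapse}, $\HH_c(O)$ lies in every neighbourhood of the identity. This contradicts the Hausdorff property.
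\end{proof}

\section{The topologies $\tau_{\lambda,\sigma}$}\label{s:construction}

In this section $M$ has any dimension $n\ge2$. Fix a labelling $\lambda$ and write $Q=Q_\lambda$ and $D=D_\lambda$. By Fact \ref{f:EK}(1), $Q^0=\prod_iQ_i^0$ is open in $Q$.

Let $N'$ be the union of the loose and free components, and $N''$ the union of the loose ones. Let $\tau_\lambda$ be the topology on $\GG$ of uniform convergence on $N''$ and on compact subsets of $M\setminus N'$. It is pulled back by the injective homomorphism $\GG\to\HH(M\setminus N')\times\HH(N'')$. By \cite{Are}, it is therefore a Hausdorff group topology, and it is contained in $\tc$.

\begin{lemma}\label{l:base}
The sets $\VV_\delta\,\iota_t(Q)$ form a base at the identity for $\tau_\lambda$.
\end{lemma}

\begin{proof}
Put $C_t=M\setminus(N'\times[0,t))$. The elements of $\iota_t(Q)$ fix $C_t\cup N''$ pointwise, so every $\tau_\lambda$-neighbourhood of $1$ contains a set of the given form.

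Conversely, fix $\delta$ and $t$, and let $g\in\GG$ be very close to the identity on $C_{t/2}\cup N''$. By Fact \ref{f:EK}(2), $g$ agrees on $C_t$ with some $s\in\VV_{\delta/2}$ supported in $C_{t/2}$. Then $s^{-1}g=\iota_t(p)$, where $p\in P$ is trivial on the tight components and $\partial p=g|_{N'}$ on $N'$.

By Fact \ref{f:EK}(1), $g|_{N''}$ is joined to the identity by a path of small homeomorphisms of $N''$. The trace $b$ of this path satisfies $\iota_t(b)\in\VV_{\delta/2}$. Now $g=s\,\iota_t(b)\cdot\iota_t(b^{-1}p)$, and $b^{-1}p\in Q$.
\end{proof}

Choose $\delta_0$ so that $q\in Q$ and $\iota_1(q)\in\VV_{2\delta_0}$ imply $q\in Q^0$. On the $\tau_\lambda$-neighbourhood $\UU_0=\VV_{\delta_0}\iota_1(Q)$ define
\[
\theta:\UU_0\to D,\qquad\theta(s\,\iota_1(q))=[q].
\]
This is well defined, because $s\,\iota_1(q)=s'\iota_1(q')$ gives $\iota_1(qq'^{-1})\in\VV_{2\delta_0}$. Since $\VV_{\delta_0}$ is open, $\theta$ is locally constant for $\tc$, and hence constant along paths in $\UU_0$. Also $\theta(s\,\iota_t(q))=[q_t]=[q]$ for all $t\le1$.

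\begin{lemma}\label{l:theta}
\begin{enumerate}[(1)]
\item There is a $\tau_\lambda$-neighbourhood $\UU_1$ of $1$ such that $\UU_1^2\subseteq\UU_0$ and $\theta(ww')=\theta(w)\theta(w')$ for $w,w'\in\UU_1$.
\item For each $g\in\GG$, we have $\theta(gwg^{-1})=g\cdot\theta(w)$ for all $w$ in some $\tau_\lambda$-neighbourhood of $1$.
\item Every inner automorphism of $D$ is induced by an element of $\GG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a $\tau_\lambda$-neighbourhood $\UU$ of $1$, Lemma \ref{l:base} and Fact \ref{f:EK}(1) provide $\delta\le\delta'\le\delta_0$ and $t$ with two properties: $\VV_{\delta'}\iota_t(Q)\subseteq\UU$, and each $s\in\VV_\delta$ is joined to $1$ by a path in $\VV_{\delta'}$.

(1) Apply this to a set $\UU$ with $\UU^2\subseteq\UU_0$, and put $\UU_1=\VV_\delta\iota_t(Q)$. Let $w=s\,\iota_t(q)$ and $w'=s'\iota_t(q')$, with $s,s'\in\VV_\delta$. Deforming $s'$ to $1$ joins $ww'$ to $s\,\iota_t(qq')$ within $\UU_0$. So $\theta(ww')=[q][q']$.

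(2) Let $(g_u)$ be the path of Observation \ref{o:product}. It lies in $\GG$ and is compact, so there is $\UU$ with $g_u\UU g_u^{-1}\subseteq\UU_0$ for all $u$. Take $\delta,t$ as above, and let $w=s\,\iota_t(q)$ with $s\in\VV_\delta$. Deform first $s$ to $1$ and then $g$ to $g_1$. This joins $gwg^{-1}$ to $\iota_t(\hat gq\hat g^{-1})$ within $\UU_0$.

(3) Let $q,q'\in Q$ and $g=\iota_1(q)$. For small $t$, part (2) gives
\[
g\cdot[q']=\theta\big(g\,\iota_t(q')g^{-1}\big)=\theta\big(\iota_1(qq'_tq^{-1})\big)=[q][q'][q]^{-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:exist}
Let $\sigma$ be a $\GG$-invariant group topology on $D$. The sets $\VV_\delta\,\iota_t(Q[A])$, with $A$ a $\sigma$-neighbourhood of $1$, form a base at the identity for a group topology $\tau_{\lambda,\sigma}$ with $\tau_\lambda\subseteq\tau_{\lambda,\sigma}\subseteq\tc$. This topology determines $\lambda$ and $\sigma$.
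\end{proposition}

\begin{proof}
For $\delta\le\delta_0$ we have $\VV_\delta\,\iota_t(Q[A])=\VV_\delta\,\iota_t(Q)\cap\theta^{-1}(A)$. So these sets generate the same filter as the sets $\UU\cap\theta^{-1}(A)$, where $\UU$ is a $\tau_\lambda$-neighbourhood of $1$. This filter satisfies the axioms for products and inverses by Lemma \ref{l:theta}(1). It satisfies the axiom for conjugation by Lemma \ref{l:theta}(2) and the invariance of $\sigma$. The two inclusions are clear.

Since $\tau_{\lambda,\sigma}\supseteq\tau_\lambda$, it controls $N_i\times[0,1]$ when $N_i$ is tight, and it controls $N_i$ when $N_i$ is loose. On the other hand, $\iota_t(q)\to1$ as $t\to0$ for every $q\in Q^0$. If $N_i$ is not tight, take $q\in(P_i^\partial)^0$ that changes the $N$-coordinate of some point; this shows that $N_i\times[0,1]$ is not controlled. If $N_i$ is free, take $q\in P_i^0$ with $\partial q\ne\id$; this shows that $N_i$ is not controlled. So $\lambda$ is determined. Finally, $\theta$ maps $\VV_\delta\,\iota_t(Q[A])$ onto $A$, so $\sigma$ is determined.
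\end{proof}

\begin{proposition}\label{p:recognize}
Suppose that $\tau_\lambda\subseteq\tau\subseteq\tc$, and that each $V\in\NN(\tau)$ contains $\iota_t(Q^0)$ for some $t$. Then $\tau=\tau_{\lambda,\sigma}$ for some $\GG$-invariant group topology $\sigma$ on $D$.
\end{proposition}

\begin{proof}
Consider the sets $\theta(V)$, for $V\in\NN(\tau)$ with $V\subseteq\UU_1$. By the three parts of Lemma \ref{l:theta}, they form a base at $1$ for a $\GG$-invariant group topology $\sigma$ on $D$. Since $\UU\cap\theta^{-1}(\theta(V))\supseteq\UU\cap V$, we have $\tau_{\lambda,\sigma}\subseteq\tau$.

For the converse, let $V\in\NN(\tau)$ and choose $W\in\NN(\tau)$ with $W^4\subseteq V$. Choose $\delta\le\delta_0$ and $t$ so that $W$ contains $\VV_\delta$ and $\iota_t(Q^0)$, and so that $\UU=\VV_\delta\,\iota_t(Q)\subseteq\UU_1$. Take $W'\in\NN(\tau)$ inside $W\cap\UU$, and put $A=\theta(W')$.

Let $w=s\,\iota_t(q)\in\VV_\delta\,\iota_t(Q[A])$. There is $w'=s'\iota_t(q')\in W'$ with $s'\in\VV_\delta$ and $[q']=[q]$. Then
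\[
w=s\cdot\iota_t(qq'^{-1})\cdot s'^{-1}\cdot w'\in W^4\subseteq V.\qedhere
\]
\end{proof}

\section{Three possible behaviours near a boundary component}\label{s:collar}

Let $n=\dim M\ge2$, and let $\tau\subseteq\tc$ be any group topology on $\GG$. For $V\in\NN(\tau)$ put
\[
V^\flat=\{p\in P\mid\iota_t(p)\in V\text{ for all sufficiently small }t\},\qquad Z=\bigcap_{V\in\NN(\tau)}V^\flat.
\]
The sets $V^\flat$ are symmetric, and $V^\flat W^\flat$ is contained in $(V')^\flat$ whenever $VW\subseteq V'$.

\begin{lemma}\label{l:flat}
Let $V\in\NN(\tau)$.
\begin{enumerate}[(1)]
\item If $t_0$ is small enough, then $\iota_t(p)\in V\iota_u(p)V$ for all $p\in P$ and all $t,u\le t_0$. In particular, $\iota_{t_0}(Z)\subseteq V^3$.
\item There is $\delta>0$ such that $V^\flat$ contains every $p\in P$ that changes the $N$-coordinate of each point by less than $\delta$.
\item For $h\in\HH_0(N)$ there is $W\in\NN(\tau)$ with $\hat hW^\flat\hat h^{-1}\subseteq V^\flat$.
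\item $Z$ is a closed subgroup of $P$, normalized by $\hat h$ for all $h\in\HH_0(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu$ be a homeomorphism of $[0,2t_0]$ that maps $[0,u]$ linearly onto $[0,t]$ and fixes the endpoints. Extended by the identity, $\id\times\nu$ conjugates $\iota_u(p)$ to $\iota_t(p)$. It lies in $V$ once $t_0$ is small.

(2) For such $p$, the map $\iota_t(p)$ is uniformly close to the identity when $\delta$ and $t$ are small.

(3) There is $g\in\HH_0(M)$ equal to $h\times\id$ on $N\times[0,1]$, by Observation \ref{o:product}. Choose $W$ with $gWg^{-1}\subseteq V$.

(4) Only closedness needs a comment. By (2), each $V^\flat$ is a neighbourhood of $1$ in $P$, so $\overline Z\subseteq V^\flat Z\subseteq(V^2)^\flat$ for all $V$.
\end{proof}

\begin{proposition}\label{p:collar}
Suppose that $n\ne3$, that $\tau$ is Hausdorff, and that $\tau$ does not control $N_i\times[0,1]$. Then $(P_i^\partial)^0\subseteq Z$.
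\end{proposition}

\begin{proof}
Take $x_0\in N_i\times[0,1]$ and $\Omega$ from Observation \ref{o:uncontrolled}. By Theorem \ref{t:least}, $\tau$ controls the compact subsets of $\Int M$, so $x_0\in N_i$. Choose a chart $\R^{n-1}\subseteq N_i$ centred at $x_0$ and $t_1>0$ with $\R^{n-1}\times[0,t_1]\subseteq\Omega$. Identify $O=(-1,1)^{n-1}\times(0,1)$ with a cube. By Lemma \ref{l:flat}(2), the sets $V^\flat\cap\HH_c(O)$ form a gauge. We check the hypothesis of Proposition \ref{p:collapse}.

A segment in the last direction has a neighbourhood with arbitrarily small projection to $N$. By Lemma \ref{l:flat}(2), this settles the last direction.

For the other directions, let $W\in\NN(\tau)$, and let $t_0\le t_1$ be as in Lemma \ref{l:flat}(1) for $W$. Choose a ball $B'\subseteq(-\frac12,\frac12)^{n-1}$ about $x_0$ and $b\le t_0/2$ so small that $B=B'\times(0,b)$ satisfies $\HH_c(B)\subseteq W$. Since $\tau$ controls $M\setminus(N\times[0,t_0))$, every $g$ close enough to $1$ maps $N\times[0,t_0/2]$ into $N\times[0,t_0)$. The set $B$ is dense in the neighbourhood $B'\times[0,b)$ of $x_0$. So Observations \ref{o:uncontrolled} and \ref{o:meet} give $g\in W$ such that the connected open set $g(B)$
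\begin{itemize}
\item meets $B$,
\item lies in $N_i\times(0,t_0)$,
\item and is not contained in $\overline\Omega$.
\end{itemize}
We have $\HH_c(g(B))\subseteq W^3$. Let $U\subseteq N_i\times(0,1)$ be obtained from $g(B)$ by dividing the collar coordinate by $t_0$. Then $\iota_{t_0}(\HH_c(U))\subseteq W^3$, so $\HH_c(U)\subseteq(W^5)^\flat$ by Lemma \ref{l:flat}(1). The projection of $U$ to $N_i$ meets $B'$ and leaves the chart. By Observation \ref{o:slab}(1), $U$ contains a path whose projection crosses a slab $S$.

Now let $V\in\NN(\tau)$, a box $T=T'\times J\subseteq O$ and a direction $j<n$ be given. Choose $V_0\in\NN(\tau)$ with $V_0^3\subseteq V$. Take the finitely many maps $h_S\in\HH_c(\R^{n-1})$ that Observation \ref{o:slab}(2) provides for $T'$ and $j$. By Lemma \ref{l:flat}(3), we can choose $W$ above so that $\hat h_S(W^5)^\flat\hat h_S^{-1}\subseteq V_0^\flat$ for all $S$. Then for some $S$ the set $\hat h_S(U)$ contains a path whose projection crosses $T'$ in direction $j$, and $\HH_c(\hat h_S(U))\subseteq V_0^\flat$.

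Choose an increasing homeomorphism $\nu$ of $[0,1]$ that moves the collar coordinates of this path into $J$. By Lemma \ref{l:flat}(2), $\id\times\nu\in V_0^\flat$. Hence $O\cap(\id\times\nu)\hat h_S(U)$ is $V^\flat$-negligible, and it contains a path crossing $T$ in direction $j$.

Proposition \ref{p:collapse} now gives $\HH_c(O)\subseteq Z$. The sets $\hat h(O)$, for $h\in\HH_0(N_i)$, cover $N_i\times(0,1)$. By Lemma \ref{l:flat}(4) and Fact \ref{f:EK}(3), $Z$ contains every element that is isotopic to the identity with compact support in $N_i\times(0,1)$. These elements are dense in $(P_i^\partial)^0$, as one sees by rescaling $[0,1]$ to $[\eta,1-\eta]$ and letting $\eta\to0$. Since $Z$ is closed, we are done.
\end{proof}

In the next proposition $\tau$ need not be Hausdorff.

\begin{proposition}\label{p:boundary}
Suppose that $n\ne4$, that $(P_i^\partial)^0\subseteq Z$, and that $\tau$ does not control $N_i$. Then $P_i^0\subseteq Z$.
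\end{proposition}

\begin{proof}
\emph{Step 1. For $p\in P_i^0$ and $V\in\NN(\tau)$, we have $[\hat g,p]\in V^\flat$ for all $g$ in some $\tau$-neighbourhood of $1$.}

Choose an open $V_0\in\NN(\tau)$ with $V_0^5\subseteq V$. By Lemma \ref{l:flat}(1), there is $t$ with $\iota_t((P_i^\partial)^0)\subseteq V_0$. The set
\[
W=\{g\in V_0\mid[g,\iota_t(p)]\in V_0\}
\]
is a $\tau$-open neighbourhood of $1$. Let $g\in W$. Since $W$ is also $\tc$-open, it contains the element $g_u$ of Observation \ref{o:product} for some $u>0$.

Let $v\le\min(t,u)$. We have $\iota_v(p)=z\,\iota_t(p)$, where $z=\iota_t(p_{v/t}\,p^{-1})$. The elements $p_{v/t}\,p^{-1}$ lie on a path in $P_i^\partial$ through $1$, so $z\in V_0$. Therefore
\[
\iota_v([\hat g,p])=[g_u,\iota_v(p)]=(g_uzg_u^{-1})\,[g_u,\iota_t(p)]\,z^{-1}\in V_0^5\subseteq V.
\]

\emph{Step 2. For $p\in P_i^0$ and $h\in\HH_0(N_i)$, we have $[\hat h,p]\in Z$.}

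Let $\GG_i$ be the stabilizer of the set $N_i$. Suppose first that $\GG_i$ is not $\tau$-open. By Step 1, every $V^\flat$ contains an element $c=[\hat g,p]$ with $g(N_i)\ne N_i$. The element $\hat gp\hat g^{-1}$ is supported on another component, so it commutes with $p$ and with $\hat h$. Hence $[\hat h,p]=\hat hc^{-1}\hat h^{-1}\cdot c$. By Lemma \ref{l:flat}(3), this element lies in $Z$.

Suppose next that $\GG_i$ is $\tau$-open. Let $R\le\HH(N_i)$ be its image under restriction, with the quotient topology $\bar\tau$. The group $R$ contains $\HH_0(N_i)$. Moreover $\bar\tau$ is contained in the compact-open topology, because small homeomorphisms of $N_i$ extend to small homeomorphisms of $M$.

Since $\dim N_i\ne3$, Theorem \ref{t:least} applies to the closed manifold $N_i$. If $\bar\tau$ were Hausdorff it would be the compact-open topology, and $\tau$ would control $N_i$. So the $\bar\tau$-closure of the identity is a non-trivial normal subgroup of $R$. By Fact \ref{f:simple}, it contains $h$. This means that every $\tau$-neighbourhood of $1$ contains some $g$ with $g|_{N_i}=h$. For such $g$ we have $[\hat g,p]=[\hat h,p]$, and Step 1 shows that this element lies in $Z$.

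\emph{Step 3. Conclusion.}

Let $O'=(-1,1)^{n-1}$ be the standard cube in any chart of $N_i$. For $h\in\HH_c(O')$, let $e(h)$ be the trace of the Alexander isotopy
\[
h_v(x)=(1-v)\,h\big(x/(1-v)\big)\quad(0\le v<1),\qquad h_1=\id,
\]
extended by the identity outside the chart. Then $e:\HH_c(O')\to P_i^0$ is a continuous homomorphism, and $\partial e(h)=h$.

For $h,h'\in\HH_c(O')$, the elements $[\hat h,e(h')]$ and $e([h,h'])$ have the same boundary value, and both are supported in the cube $\overline{O'}\times[0,1]$. Their quotient is the identity on the boundary of that cube. By Alexander's trick it lies in $(P_i^\partial)^0\subseteq Z$. So $e([h,h'])\in Z$ by Step 2. Since $\HH_c(O')$ is perfect, $e(\HH_c(O'))\subseteq Z$.

Finally, let $(p^u)_{u\in[0,1]}$ be a path in $P_i$ starting at $1$. By Fact \ref{f:EK}(3), we can write $\partial p^u=h_1^u\cdots h_k^u$, where each $(h_l^u)_u$ is an isotopy starting at the identity and supported in such a cube. Let $e_l$ be the homomorphism attached to that cube. Then
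\[
u\mapsto p^u\big(e_1(h_1^u)\cdots e_k(h_k^u)\big)^{-1}
\]
is a path in $P_i^\partial$ starting at $1$, so it lies in $Z$. Hence $p^1\in Z$.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:nonH} and of Corollary \ref{c:count}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:exist}, the map $(\lambda,\sigma)\mapsto\tau_{\lambda,\sigma}$ is injective and takes values in $\Sep(\GG)$.

Let $\tau\in\Sep(\GG)$. By Fact \ref{f:mann} we have $\tau\subseteq\tc$, and by Theorem \ref{t:least} the topology $\tau$ controls all compact subsets of $\Int M$. Declare $N_i$ to be
\begin{itemize}
\item tight, if $\tau$ controls $N_i\times[0,1]$;
\item loose, if $\tau$ controls $N_i$ but not $N_i\times[0,1]$;
\item free, if $\tau$ does not control $N_i$.
\end{itemize}
Tightness is equivalent to the control of some compact neighbourhood of $N_i$. So this assignment $\lambda$ is $\GG$-invariant, and by construction $\tau_\lambda\subseteq\tau$.

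Propositions \ref{p:collar} and \ref{p:boundary} show that $Q_i^0\subseteq Z$ for every $i$, so $Q_\lambda^0\subseteq Z$. By Lemma \ref{l:flat}(1), every $V\in\NN(\tau)$ contains $\iota_t(Q_\lambda^0)$ for some $t$. Proposition \ref{p:recognize} now gives $\tau=\tau_{\lambda,\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonH}]
Let $\tau_L$ be the group topology pulled back from $\HH(L)$ by restriction. Small homeomorphisms of $L$ extend to small homeomorphisms of $M$, so the sets $\VV_\delta K_L$ form a base at $1$ for $\tau_L$. By Fact \ref{f:EK}(1), $K_L^0$ is open in $K_L$. Hence, for small $\delta_0$, the formula $\theta(sk)=[k]$ defines a map $\VV_{\delta_0}K_L\to\pi_0(K_L)$.

This map is multiplicative near $1$, because $sk\,s'k'=ss'\,(s'^{-1}ks')\,k'$ and $s'\in\HH_0(M)$. It is equivariant near $1$, because $K_L$ is normal. So the arguments of Propositions \ref{p:exist} and \ref{p:recognize} apply with $K_L$ in place of every $\iota_t(Q)$, and they give two conclusions.

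First, each pair $(L,\sigma)$ defines a group topology contained in $\tc$. Every neighbourhood of $1$ in it contains $K_L^0$, so it is not Hausdorff. It controls exactly the components in $L$, and $\theta$ recovers $\sigma$ from it.

Second, if $\tau_L\subseteq\tau\subseteq\tc$ and $K_L^0$ lies in the $\tau$-closure of the identity, then $\tau$ arises from a pair $(L,\sigma)$.

Now let $\tau$ be separable and non-Hausdorff, so that $\tau\subseteq\tc$. Let $E$ be the $\tau$-closure of $\{1\}$, and let $L$ be the union of the components controlled by $\tau$. Then $L$ is invariant and $\tau_L\subseteq\tau$. It remains to show that $K_L^0\subseteq E$.

By Fact \ref{f:simple}, $E$ contains all elements isotopic to the identity with compact support in $\Int M$. By the construction in Observation \ref{o:product}, these are $\tc$-dense in $\HH(M\rel N)^0$. So $E$ contains the latter group. It follows that $(P_i^\partial)^0\subseteq Z$ for all $i$, and that $\iota_t(p)\iota_1(p)^{-1}\in E$ for all $p$ and $t$. In particular $\iota_1(Z)\subseteq E$. By Proposition \ref{p:boundary}, $\iota_1(P_i^0)\subseteq E$ for each $N_i\not\subseteq L$.

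Let $(k^u)$ be a path in $K_L$ starting at $1$. The formula $b^u(x,v)=(k^{u(1-v)}(x),v)$ defines a path in $\prod_{N_i\not\subseteq L}P_i^0$. Then $\iota_1(b^u)^{-1}k^u$ is a path in $\HH(M\rel N)$ starting at $1$. Hence $k^1\in E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:count}]
(i) Label every component loose. By Proposition \ref{p:exist} and its proof, which are valid for all $n\geq 2$, the resulting topologies control $N$ but no collar of $N$. By contrast, $\tau^{\mathcal X}$ controls a boundary component only if it controls its collar.

For (ii) and (iv) we use two counts. Since $\tc$ has $2^{\aleph_0}$ open sets, $|\Sep(\GG)|\le2^{2^{\aleph_0}}$. Also, a countably infinite abelian group has $2^{2^{\aleph_0}}$ group topologies. Indeed, its dual has cardinality $2^{\aleph_0}$ and therefore has $2^{2^{\aleph_0}}$ subgroups, and distinct groups of characters induce distinct topologies \cite{CR}.

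(ii) The group $\pi_0(P_i^\partial)\cong\Z$ is generated by the twist of the annulus, and this twist lies in $P_i^0$. If all components are loose, then $D_\lambda=\Z^r$, and $\GG$ acts on it by signed permutations. The $r$-th power of any group topology on $\Z$ is invariant under this action.

(iv) The group $\HH_0(M)$ acts trivially on $D_\lambda$. So $D_\lambda$ is abelian by Lemma \ref{l:theta}(3), and every group topology on it is invariant. As there are only finitely many labellings, Theorem \ref{t:main} gives the result.

(iii) Here $N=S^{n-1}$, and we recall the standard computation of the two groups involved. The group $\HH(M\rel N)$ is contractible by Alexander's trick. By isotopy extension \cite{EK}, restriction to a smaller concentric ball gives a fibration of simplicial sets with fibre $P_1^\partial$. Its base, the space of locally flat embeddings of that ball in $\Int M$, is weakly equivalent to $\mathrm{Top}(n)=\HH(\R^n)$ \cite{Kis}. Hence
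\[
\pi_0(P_1^\partial)\cong\pi_1\mathrm{Top}(n)\cong\pi_1O(n)\cong\Z/2,
\]
where the middle isomorphism holds for $n\geq5$ by \cite[Essay V, \S5]{KS}.

The generator is the trace of a loop of rotations, so it lies in $P_1^0$. Every orientation-preserving homeomorphism of $S^{n-1}$ is isotopic to the identity \cite{Kir}, \cite{Qui}. So $\pi_0(P_1^\partial)\to\pi_0(P_1)$ is onto, and $\pi_0(P_1)$ is trivial.

The pairs $(\lambda,\sigma)$ are therefore: tight; loose with $\Z/2$ discrete; loose with $\Z/2$ indiscrete; and free. The bases in Theorem \ref{t:main} show that the four topologies decrease in this order.
\end{proof}

\section{Questions and remarks}\label{s:questions}

\subsection*{Algebraic $K$-theory}
In high dimensions the groups $\pi_0(P_i)$ are the subject of pseudo-isotopy theory, which describes them in terms of algebraic $K$-theory; they are infinite for tori, for example \cite{Hat}. The set $\Sep(\GG)$ depends only on the abstract group $\GG$, and Theorem \ref{t:main} shows that these invariants of the boundary enter into it.

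\subsection*{Dimensions $3$ and $4$}
The exclusion of dimension $3$ comes from a single place, the use of Fact \ref{f:unknot} in Lemma \ref{l:segment}. Dimension $4$ is excluded only because Proposition \ref{p:boundary} applies Theorem \ref{t:least} to the boundary. The topologies $\tau_{\lambda,\sigma}$ exist and are distinct in these dimensions too, but we do not claim that they exhaust $\Sep(\GG)$.

\begin{question}
Is there a description of $\Sep(\GG)$ for $3$-manifolds in terms of knotted arcs?
\end{question}

\subsection*{Further questions}
If the boundary is not compact, the groups $P_i$ need not be locally connected, and the map $\theta$ is no longer available in the form used here.

\begin{question}
For non-compact $M$, are the Hausdorff group topologies below $\tc$ classified as in Theorem \ref{t:main}, with $D_\lambda$ replaced by a suitable pro-discrete group?
\end{question}

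\begin{question}
What are the completions of $\GG$ for the topologies $\tau_{\lambda,\sigma}$? An answer would describe the closure of the image of every injective homomorphism from $\GG$ to a Polish group, in the dimensions covered by Theorem \ref{t:main}.
\end{question}

\end{document}
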